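# Euclidean TSP in Narrow Strips in $O(n\log n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact algorithms for Euclidean TSP on sparse sets of $n$ points in a strip or $d$-dimensional hypercylinder of width $\delta$. Here sparse means that any unit interval contains the $x$-coordinates of $O(1)$ points. The best known running time, due to Alkema, De Berg, Van der Hofstad and Kisfaludi-Bak, is $2^{O(\delta^{1-1/d})}n+O(\delta^2n^2)$. We prove three results.

- In the plane the problem can be solved deterministically in $2^{O(\sqrt\delta)}n+O(n\log n)$ time. The second term does not depend on $\delta$ and is optimal. The same method finds a shortest bitonic tour of any planar point set in $O(n\log n)$ time.
- For fixed $d\ge3$ the problem can be solved in $2^{O(\delta^{1-1/d})}n+O(n^{2-2/(\lfloor d/2\rfloor+2)+\varepsilon})$ expected time.
- For $d\ge4$ the problem is at least as hard as Hopcroft's problem, already for $\delta=1$. The planar bound therefore cannot extend to these dimensions unless the $n^{4/3}$ barrier for that problem is broken.

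## 1 Introduction

Euclidean TSP asks for a shortest tour through a set $P$ of $n$ points in $\mathbb R^d$. It is NP-hard already in the plane [14]. Smith and Wormald [15] solved it in $n^{O(n^{1-1/d})}$ time, and De Berg *et al.* [4] reduced this to $2^{O(n^{1-1/d})}$. The matching lower bound rests on the Exponential-Time Hypothesis, whose refutation was recently announced (see [13]). We do not use that hypothesis.

Much faster algorithms exist when the tour or the point set is restricted. A tour is *bitonic* if it consists of two $x$-monotone paths. De Berg, Buchin, Jansen and Woeginger [5] compute a shortest bitonic tour in the plane in $O(n\log^2n)$ time. They implement the textbook dynamic program with insertion-only, additively weighted nearest-neighbor searching. Brewer and Wang [7] save a factor $\log\log n$ for an offline version of this searching problem, in which a fixed line separates the sites from the queries.

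Alkema *et al.* [3] considered sparse point sets in a hypercylinder of width $\delta$, and found an optimal tour in $2^{O(\delta^{1-1/d})}n+O(\delta^2n^2)$ time. The quadratic term is caused by long edges, since an edge of an optimal tour may pass almost all other points. They expected that this term could be lowered to $O(\delta^2n\log^2n)$. To our knowledge, neither their bound nor the bound for bitonic tours has been improved since.

**Our contribution.** The natural goal is to replace the quadratic term by the time needed to sort the points. Whether this is possible turns out to depend on the dimension.

- *The plane.* We reach this goal, with a running time of $2^{O(\sqrt\delta)}n+O(n\log n)$. Combining [3] with the data structure of [5] would leave two logarithmic factors. We remove one of them by using that a long edge has almost all the points it passes on one side. This also gives an $O(n\log n)$ algorithm for bitonic tours, with no assumption on width or sparsity.
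- *Higher dimensions.* We obtain a subquadratic algorithm for every fixed $d$. The second term is $O(n^{4/3+\varepsilon})$ for $d=3$ and $O(n^{3/2+\varepsilon})$ for $d=4,5$.
- *Hardness.* Hopcroft's problem asks whether one of $m$ given points lies on one of $m$ given lines in the plane. It can be solved in $O(m^{4/3})$ time [8], which is optimal for partitioning algorithms [10]. We reduce it to Euclidean TSP on a sparse set of $4m$ points in a cylinder of width 1 in $\mathbb R^4$. So for $d\ge4$ even the bound expected in [3] would give a near-linear algorithm for Hopcroft's problem.

We do not settle whether near-linear time is possible for $d=3$.

**Notation and terminology.** A *$\delta$-cylinder* is the set $\mathbb R\times\mathrm{Ball}^{d-1}(\delta/2)$. By rounding up, we assume that $\delta$ is a positive integer. We write $x(p)$ for the first coordinate of a point $p$, and $y(p)$ for the vector of its other coordinates. The points $p_1,\dots,p_n$ of $P$, where $n\ge3$, are numbered from left to right, and $x_i:=x(p_i)$. The set $P$ is *sparse* if every closed unit interval contains the $x$-coordinates of at most $c$ points, so that $x_{i+c}>x_i+1$. Hidden constants depend only on $c$, $d$ and $\varepsilon$. As in [4], we work on a real RAM with square roots.

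A *separator* is a hyperplane orthogonal to the $x$-axis that avoids $P$. The *gap* between $p_i$ and $p_{i+1}$ is *wide* if $x_{i+1}-x_i\ge1/(6c)$. The wide gaps cut $P$ into *clusters*, each of at most $c$ points.

We fix an optimal tour $T$ and orient it. Two distinct directed edges $ab$ and $a'b'$ of $T$ can be exchanged for $aa'$ and $bb'$, so
$$|ab|+|a'b'|\le|aa'|+|bb'|.\tag{1}$$
We also use the *Packing Property* [4, 15]: a cube of side length $r$ meets only $O(1)$ edges of $T$ of length at least $r/4$.

## 2 An algorithm for sparse point sets

This section and the next two prove the following theorem.

**Theorem 1.** *Let $P$ be a sparse set of $n$ points in a $\delta$-cylinder in $\mathbb R^d$.*

*(i) If $d=2$, an optimal tour can be computed in $2^{O(\sqrt\delta)}n+O(n\log n)$ time.*

*(ii) If $d\ge3$, an optimal tour can be computed in $2^{O(\delta^{1-1/d})}n+O(n^{2-2/(\lfloor d/2\rfloor+2)+\varepsilon})$ expected time, for any fixed $\varepsilon>0$.*

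The term $O(n\log n)$ is optimal for algebraic decision trees, even when $\delta=1$. Indeed, the points $(i,i^2/n^2)$, for $1\le i\le n$, are in convex position and have a unique optimal tour. Permuting the input thus forces $(n-1)!/2$ different outputs.

We first sort the points, and then proceed in four steps. Step 1 orders $P$ so that there are few candidates for the edges leaving any prefix. Step 2 describes the tour along a long edge. Step 3 isolates the choice of the long edges as a separate problem. Step 4 gives a dynamic program for everything else.

**Step 1: Ordering the points.** An *$m$-family for* an unknown set $X$ is a collection of $2^{O(m^{1-1/d})}$ sets of size $O(m^{1-1/d})$, one of which is $X$. The next lemma is a variant of the separator theorem of De Berg *et al.* [4, Theorem 5]. We include a proof because we also need the separator to stay away from the points.

**Lemma 2.** *Let $Q\subseteq P$ have at most $m$ points. Let either $\varphi(z)=x(z)-a$ and $L=\delta$, for some $a\in\mathbb R$, or $\varphi(z)=|oz|-L$, for some point $o$ and some $L>0$. In $2^{O(m^{1-1/d})}$ time we can compute*

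- *a value $\theta\in(0,L)$ with $|\varphi(p)-\theta|\ge L/(4m)$ for all $p\in Q$, and*
- *an $m$-family for the set $X$ of edges of $T$ that join a point of $Q$ with $\varphi<\theta$ to a point of $Q$ with $\varphi>\theta$.*

*Proof.* Scale so that $L=1$. The part of the cylinder with $0\le\varphi\le1$ lies in a cube $\sigma$ of side length 4. Cut $(0,1)$ into $2m$ equal open intervals. At least $m$ of them contain no value $\varphi(p)$ with $p\in Q$. Let $\Theta$ be the set of their midpoints. Every $\theta\in\Theta$ has the first property, so the edges in $X$ have length at least $1/(2m)$.

For every $r\in\{1,\frac12,\frac14,\dots\}$ with $r\ge1/(2m)$, divide $\sigma$ into grid cells of side length $r$. For a cell $g$, let $m_g$ be the number of points of $Q$ within distance $r$ of $g$. Call $g$ *active* if the value of $\varphi$ at its center is within $\sqrt d\,r$ of $\theta$. Define
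$$\Phi(\theta):=\sum_r\ \sum_{g\text{ active}}\log(1+m_g).$$

An edge of $X$ with length in $(r/2,r]$ meets an active cell $g$ of side length $r$, and both its endpoints are counted in $m_g$. By the Packing Property each cell meets $O(1)$ such edges, and $X$ has $O(1)$ edges longer than 1. We enumerate all ways of choosing $O(1)$ edges for each active cell and $O(1)$ further edges. This gives $m^{O(1)}2^{O(\Phi(\theta))}$ sets of size $O(1+\Phi(\theta))$, one of which is $X$.

It remains to choose $\theta$. A cell of side length $r$ is active for an $O(r)$ fraction of $\Theta$. For fixed $r$ there are $O(r^{-d})$ cells, and $\sum_gm_g=O(m)$. By concavity of the logarithm, the average of $\Phi$ over $\Theta$ is
$$O\Big(\sum_r r^{1-d}\log(1+mr^d)\Big).$$
A term with $r\le m^{-1/d}$ is $O(mr)$. A term with $r=2^jm^{-1/d}$ and $j>0$ is $O((j+1)2^{-j}m^{1-1/d})$. The sum is therefore $O(m^{1-1/d})$. We take the $\theta\in\Theta$ minimizing $\Phi$, which can be found in $m^{O(1)}$ time. ∎

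Put $k:=c\delta$. An edge *leaves* a set $V$ if exactly one of its endpoints is in $V$.

**Lemma 3.** *In $2^{O(k^{1-1/d})}n$ time we can compute*

- *separators lying in wide gaps, which cut $P$ into slices of at most $4k$ points;*
- *an order of $P$ that lists the slices from left to right; and*
- *for each prefix $V$ of this order, a $k$-family for a set $X_V$ that consists of all but $O(1)$ of the edges of $T$ leaving $V$.*

*Proof.* For each positive multiple $i$ of $2k$ with $i\le n-2k$, we apply Lemma 2 with $\varphi(z)=x(z)-x_i$ and $m=3k$ to the points with $x$-coordinates in $[x_i-\delta,x_i+2\delta]$. The resulting separator lies between $p_i$ and $p_{i+k}$. Its distance to every point is at least $\delta/(12k)=1/(12c)$, so its gap is wide. The set $X$ of the lemma contains all edges of $T$ of length at most $\delta$ that cross the separator. By the Packing Property, $O(1)$ other edges cross it.

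Each slice is ordered recursively. Consider a set $Q$ of $m$ points. If $m$ is below a suitable constant, we order $Q$ arbitrarily and list all sets of edges within $Q$. Otherwise, let $C$ be a constant such that a ball of radius 2 can be covered by $C$ sets of diameter less than 1. Take a smallest ball that is centered at a point $o\in Q$ and contains at least $m/(2C)$ points of $Q$, and let $L$ be its radius. By minimality, the concentric ball of radius $2L$ contains at most $m/2$ points. Hence Lemma 2, with $\varphi(z)=|oz|-L$, splits $Q$ into two parts of size $\Omega(m)$. We order both parts recursively and concatenate them.

Now let $V$ be a prefix, and let $Z$ be the slice containing the next point. An edge leaving $V$ either crosses one of the two separators bounding $Z$, or has both endpoints in $Z$. In the second case it is accounted for by a recursive call whose set has points both inside and outside $V$. These calls are nested, so their sizes decrease geometrically. We choose one candidate set for each of these calls and for each of the two separators, take the union, and keep the edges leaving $V$. The sets obtained in this way form the required $k$-family. ∎

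**Step 2: The tour along a long edge.** Put $D:=6c\delta^2$ and $K:=c(D+1)$, so that $K\ge4k$. We greedily merge consecutive slices into *blocks* $P_1,\dots,P_N$, each with between $K$ and $3K$ points. (If $n<K$, there is a single block.) Let $t_h$ be the separator between $P_h$ and $P_{h+1}$, and write $P_{\le h}:=P_1\cup\dots\cup P_h$.

An edge between $P_i$ and $P_j$ is *long* if $|j-i|\ge4$, and *short* otherwise. A *link* at $t_h$ is an edge between the last cluster of $P_h$ and the first cluster of $P_{h+1}$. There are at most $c^2$ links at $t_h$. The first part of the next lemma is essentially an observation of Alkema *et al.* [3, Section 6].

**Lemma 4.** *Suppose $T$ has an edge between $p\in P_i$ and $q\in P_j$, where $j\ge i+4$.*

*(i) For $i+1\le h\le j-2$, exactly one other edge of $T$ crosses $t_h$, and it is a link.*

*(ii) A subpath of $T$ visits the clusters of $P_{i+2}\cup\dots\cup P_{j-2}$ one after the other, in their order along the $x$-axis.*

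*(iii) If $d=2$, then $P_{i+2}\cup\dots\cup P_{j-2}$ lies in a closed half-plane bounded by the line through $p$ and $q$.*

*Proof.* We may assume that $T$ is oriented from $p$ to $q$. Consider the wide gaps from the one preceding $t_{i+1}$ up to the one following $t_{j-2}$. Let $[x_l,x_{l+1}]$ be one of them. By the choice of $K$ we have $x(p)\le x_l-D$ and $x(q)\ge x_{l+1}+D$.

Suppose $T$ crosses this gap more than twice. Then a second edge $ab$ crosses it from left to right. Let $p',q'$ be the points on $pq$ with $x$-coordinates $x_l-D$ and $x_{l+1}+D$. Let $a',b'$ be the points on $ab$ with $x$-coordinates $x_l$ and $x_{l+1}$. Then
$$|p'a'|+|q'b'|\le2\sqrt{D^2+\delta^2}\le2D+\frac1{6c}<2D+2(x_{l+1}-x_l)\le|p'q'|+|a'b'|.$$
The triangle inequality gives $|pa|+|qb|<|pq|+|ab|$, contradicting (1).

So each of these gaps is crossed by $pq$ and exactly one other edge. This other edge cannot cross two consecutive such gaps, because then no edge would leave the cluster between them. This proves (i) and (ii).

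If (iii) fails, then the subpath from (ii) has a directed edge $ab$ that meets $pq$ in an interior point $z$ of $pq$ and is not collinear with $pq$. But then $|pa|+|qb|<|pz|+|za|+|qz|+|zb|=|pq|+|ab|$, again contradicting (1). ∎

**Step 3: The jump problem.** An instance of the *jump problem* is a sequence of *layers*. Layer $h$ has a set $E_h$ of $O(1)$ *states*, a non-empty set $S_h$ of *sites*, and a non-empty set $Q_h$ of *query points*. For all $h$, the set $S_h$ lies strictly to the left of $S_{h+1}$ and of $Q_h$, and $Q_h$ lies strictly to the left of $Q_{h+1}$. We are given a value $\mathrm{cost}(e,e')\in[0,\infty]$ for all $e\in E_h$ and $e'\in E_{h+1}$. Each pair $(p,e)\in S_h\times E_h$ has a *weight* $w(p,e)\in\mathbb R\cup\{\infty\}$, which is initially unknown.

A *route* to a pair $(q,e)\in Q_h\times E_h$ consists of a layer $g<h$, a site $p\in S_g$, and states $e_l\in E_l$ for $g\le l\le h$, with $e_h=e$. Its cost is
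$$w(p,e_g)+\sum_{l=g}^{h-1}\mathrm{cost}(e_l,e_{l+1})+|pq|.$$
For $d=2$ the route is *valid* if $Q_{g+1}\cup\dots\cup Q_{h-2}$ lies in a closed half-plane bounded by the line through $p$ and $q$. For $d\ge3$ all routes are valid.

The layers must be processed in order. In round $h$ we report, for each $(q,e)\in Q_h\times E_h$, either the cost of some route to $(q,e)$ or $\infty$. If the minimum cost over all routes to $(q,e)$ is attained by a valid route, we must report this minimum. Only then are the weights of layer $h$ revealed.

Our instance has the layers $h=2,\dots,N-2$, with $S_h:=P_{h-1}$ and $Q_h:=P_{h+2}$. The states in $E_h$ are the links at $t_h$. We define $\mathrm{cost}(e,e')$ as the minimum length of a path that starts at the left endpoint of $e$, follows $e$, visits all points of $P_{h+1}$ cluster by cluster, and ends at the left endpoint of $e'$. Since clusters have constant size, a scan over the clusters computes all costs in $O(n)$ time.

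**Step 4: The dynamic program.** A *stage* is a pair $(h,V)$, where $V\ne P$ is a prefix of the order from Lemma 3 with $P_{\le h-1}\subseteq V\subseteq P_{\le h}$. It has $O(K^2)$ *ports*, of three kinds:

- the short edges leaving $V$;
- a symbol $p^+$ for each $p\in(P_{h-1}\cup P_h)\cap V$, which stands for a long edge with left endpoint $p$;
- a symbol $q^-$ for each $q\in(P_h\cup P_{h+1})\setminus V$, which stands for a long edge with right endpoint $q$.

A *partial solution* for a set $C$ of ports is a partition of $V$ into paths, together with a bijection between $C$ and the ends of these paths. (A path with one point has two ends.) An edge in $C$ must be attached at its endpoint in $V$, and $p^+$ must be attached at $p$. A port $q^-$ may be attached at any end $u$. The *weight* of a partial solution is the total length of its paths, plus $|uq|$ for each port $q^-$. Its paths define a perfect matching on $C$.

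A long edge of $T$ between $P_i$ and $P_j$, with $i<j$, *skips* the blocks $P_{i+2},\dots,P_{j-2}$. Let $(h,V)$ be a stage such that $P_h$ is not skipped. The *trace* of $T$ at this stage is the set of edges of $T$ leaving $V$, where a long edge from $p\in P_i$ to $q\in P_j$ is replaced by $p^+$ if $h\le i+1$ and by $q^-$ if $h\ge j-1$. By Lemma 4(i), different long edges give different ports.

Only $O(1)$ long edges of $T$ leave $V$, because they are longer than $\delta$ and cross a separator of the slice containing the next point. So the trace arises from $X_V$ by deleting the edges that are not ports and adding $O(1)$ ports. Lemma 3 thus gives each stage a collection $\mathcal F(h,V)$ of $2^{O(k^{1-1/d})}$ port sets of size $O(k^{1-1/d})$, which contains the trace whenever the trace is defined. We also add all sets of two ports to it.

For each $C\in\mathcal F(h,V)$ we store a list $A[h,V,C]$ of partial solutions, each represented by its matching and its weight. As in [3, 4], we keep the lists short with the rank-based approach. Two perfect matchings on $C$ *fit* if their union is a single cycle. Bodlaender *et al.* [6, Theorem 3.7] give an algorithm *Reduce* that shrinks a set $\mathcal R$ of weighted perfect matchings on $C$ to a subset of size at most $2^{|C|}$, in $|\mathcal R|\,2^{O(|C|)}$ time. For every matching on $C$, it preserves the minimum weight of a matching that fits it.

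We start at stage $(1,\emptyset)$ with the empty solution. We then use the following two operations, and apply *Reduce* to every new list.

- *Adding the next point $v$.* Consider all $C\in\mathcal F(h,V)$ and $C'\in\mathcal F(h,V\cup\{v\})$ whose symmetric difference consists of exactly two ports, both incident to $v$. (The ports $v^+$ and $v^-$ count as incident to $v$.) In each solution from $A[h,V,C]$, join $v$ to the ends attached to $C\setminus C'$, and attach $C'\setminus C$ at $v$. Unless this closes a cycle, insert the result into $A[h,V\cup\{v\},C']$. The new matching and weight are determined by the old ones.
- *Passing $t_h$.* Let $V=P_{\le h}$. Copy $A[h,V,C]$ to $A[h+1,V,C]$ for every $C$ that occurs at both stages. If $h$ is a layer, perform round $h$ of the jump problem. A route of finite cost to $(q,e)$ is a partial solution for $\{q^-,e\}$, with $q^-$ attached at the site of the route. We insert the reported one into $A[h+1,V,\{q^-,e\}]$. Then we reveal $w(p,e)$ as the minimum weight in $A[h,V,\{p^+,e\}]$, or $\infty$ if that list is empty.

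When only one point $v$ remains, each stored solution that has just two ports, both incident to $v$, closes up to a tour. We return the shortest of these tours, which is recovered by backtracking.

To prove correctness, consider a stage where the trace $C$ is defined. The paths of $T$ on $P\setminus V$ define a matching on $C$. Any partial solution for $C$ that fits this matching combines with these paths into a tour. The length of that tour is the weight of the partial solution plus an amount that does not depend on it. We call the partial solution *good* if it fits and the resulting tour is optimal. The empty solution at the first stage also counts as good.

**Lemma 5.** *If $P_h$ is not skipped and $C$ is the trace at stage $(h,V)$, then $A[h,V,C]$ contains a good partial solution.*

*Proof.* We use induction over the stages. Good solutions are the lightest fitting solutions, so *Reduce* keeps one of them. When a point is added, the two traces differ in the two ports at that point. The operation turns a good solution into a good solution, since both combine into the same tour.

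Now suppose we pass $t_h$, where $P_h$ is not skipped. If $P_{h+1}$ is not skipped either, then the trace does not change and its list is copied.

Otherwise $T$ has a long edge between some $p\in P_{h-1}$ and $q\in P_j$. By Lemma 4(i), the next block that is not skipped is $P_{j-1}$. Moreover, the current trace is $\{p^+,e\}$ and the trace at stage $(j-1,P_{\le j-2})$ is $\{q^-,e'\}$, for links $e$ and $e'$. Consider the route to $(q,e')$ that starts from $p$ and uses the links of $T$. By induction and Lemma 4(ii), its cost is at most $|pq|$ plus the length of $T$ within $P_{\le j-2}$. No route to $(q,e')$ costs less than that, since it would give a tour shorter than $T$. The route is valid by Lemma 4(iii). Hence its cost is reported in round $j-2$, and the solution inserted in that round is good. ∎

The last block is never skipped, so the algorithm returns an optimal tour.

**Analysis of the running time.** There are $O(n)$ stages, and each takes $2^{O(k^{1-1/d})}=2^{O(\delta^{1-1/d})}$ time. What remains is the sorting and the jump problem. The latter has at most $n/K$ layers, each with at most $3K=O(\delta^2)$ sites and query points. For $d=2$, Theorem 6 below solves it in $O(n\log n+\delta^4n)$ time. For $d\ge3$ we use Theorem 9. Together with these two results, this proves Theorem 1.

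## 3 The jump problem in the plane

In this section we prove the following.

**Theorem 6.** *A planar instance of the jump problem with $N$ layers, each with at most $K$ sites and $K$ query points, can be solved in $O(NK\log N+NK^3)$ time.*

Let $S$ be a set of sites with real weights $w(p)$. A site is *nearest* to a point $z$ if it minimizes $w(p)+|pz|$. The additively weighted Voronoi diagram of $S$ has $O(|S|)$ edges, each part of a line or a hyperbola. It can be built in $O(|S|\log|S|)$ time [12], together with a structure that finds a nearest site in $O(\log|S|)$ time [9].

The proof has two steps. We first distribute a set of sites over many groups of later query points, using each site $O(1)$ times on average. This then allows a recursion of very high degree.

**Step 1: Distributing the sites.**

**Lemma 7.** *Let $S$ be a set of weighted sites strictly to the left of a vertical line $\ell$. Let $R_1,\dots,R_s$ be non-empty point sets strictly to the right of $\ell$, ordered from left to right, whose convex hulls are given. Suppose all these sets have size at most $M$. In $O((|S|+s)\log M)$ time we can compute sets $Y_1,\dots,Y_s\subseteq S$ of total size $O(|S|+s)$ with the following property.*

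*If $p$ is nearest to $q\in R_j$, and $R_1\cup\dots\cup R_{j-2}$ lies in a closed half-plane bounded by the line through $p$ and $q$, then $Y_j$ contains a site nearest to $q$.*

*Proof.* We treat the half-plane below the line. The other case is symmetric, and we output the union of the two results.

Compute the Voronoi diagram, and discard the sites whose cell has empty interior. These are the sites $p$ with $w(p)\ge w(p')+|pp'|$ for some other site $p'$, which can be chosen among the remaining sites. If such a $p$ is nearest to $q$, then so is $p'$, and $p$ lies on the segment $p'q$. So it suffices to prove the property for the remaining sites.

Call a segment $pz$ *tight* if $p$ is nearest to $z$. Every point $z'\ne z$ on a tight segment $pz$ has $p$ as its only nearest site. Indeed, if $p'\ne p$ were nearest to $z'$, then
$$w(p')+|p'z|\le w(p')+|p'z'|+|z'z|\le w(p)+|pz|.$$
Equality must hold throughout. So $p$ and $p'$ lie on a common ray from $z$ and their weights differ by $|pp'|$, which means that one of them was discarded.

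Fix a rectangle $\rho$ that contains all our points in its interior. A *window* is a maximal open interval of $\ell$ inside $\rho$ whose points have the same unique nearest site. A Voronoi edge meets $\ell$ at most twice, so there are $O(|S|)$ windows. Every tight segment that ends in $\rho$ to the right of $\ell$ passes through a window. By the previous paragraph, we have:

$(\ast)$ To the right of $\ell$, two tight segments through different windows keep the vertical order of their windows, and they can meet only in a common endpoint.

The *spine* of a window $W$ is a tight segment through $W$ whose endpoint lies in $\rho$ and is as far to the right as possible. It exists: a limit of tight segments through $W$ is tight, and if it extends beyond $\ell$, then it crosses $\ell$ inside a window, which must be $W$. The endpoint of the spine is a local maximum of $x$ in a Voronoi cell clipped to $\rho$. We can therefore take it to be a vertex of the clipped diagram or a point where a hyperbolic edge has a vertical tangent. This leaves $O(|S|)$ candidate segments, so all spines can be found in $O(|S|\log M)$ time.

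We put the windows in a list, ordered from bottom to top. Then we perform the following steps for $j=1,\dots,s$.

1. Delete every window whose spine ends strictly to the left of the rightmost point of $R_j$.
2. While some point of $R_j$ lies strictly above the spine of the lowest window in the list, delete that window and call it *blocked*.
3. Let $Y_j$ consist of the sites of the following windows, as far as they exist: the windows deleted in iteration $j-1$ or $j$, the lowest window still in the list, and the highest window blocked in iterations $1,\dots,j-2$.

The total size of the sets $Y_j$ is $O(|S|+s)$. For the first step we presort the spines by their right endpoints. Each test in the second step is a binary search on the convex hull of $R_j$, and there are $O(|S|+s)$ tests. This gives the time bound.

Now let $p$ and $q\in R_j$ be as in the statement, and let $W$ be the window crossed by $pq$. If $W$ is deleted in iteration $j-1$ or $j$, then $p\in Y_j$. Two cases remain.

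- **Case I: $W$ survives iteration $j$.** Let $W'$ be the lowest surviving window. If $W'=W$, we are done. Otherwise, the spine of $W'$ reaches the $x$-coordinate of $q$, and $q$ is not above it. By $(\ast)$, the point $q$ is not below it either. So $q$ lies on this spine, and the site of $W'$ is nearest to $q$.
- **Case II: $W$ is deleted before iteration $j-1$.** The spine of $W$ extends at least as far as $pq$, so $W$ was blocked. Suppose a higher window was also blocked before iteration $j-1$. Then a point of $R_1\cup\dots\cup R_{j-2}$ lies strictly above the spine of that window. By $(\ast)$ this point lies strictly above $pq$, a contradiction. So $W$ is the highest such window, and $p\in Y_j$. ∎

**Step 2: The recursion.** For states $e\in E_g$ and $e'\in E_h$ with $g\le h$, let $\mathrm{dist}(e,e')$ be the minimum total cost of a sequence of states from $e$ to $e'$. For $g=h$ this is 0 if $e=e'$, and $\infty$ otherwise. For every pair $(q,e)$ we keep the cheapest route found so far, and we report it when its round is reached.

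The recursive procedure receives an interval of $m$ layers. It performs their rounds and takes care of the routes that start and end within the interval. If $m\le K+3$, it does this by brute force in $O(m^2K^2)$ time.

Otherwise we split the interval into $s=O(\sqrt m)$ consecutive *groups* of at most $\lceil\sqrt m\rceil$ layers. The *exits* of a group are the states of its last layer. We compute the convex hull of the query points of each group. We also compute the distances from each state to the exits of its group, to each state from the exits of the preceding group, and between all exits. The distances take $O(m+s^2)=O(m)$ time. Then we do the following for each group $J$, from left to right.

1. If $J$ is not the first group, then for every exit $b$ of the preceding group we proceed as follows. For all earlier groups $I$ and their exits $a$, collect the sites $p\in Y(I,a,J)$ and give them weight $w_a(p)+\mathrm{dist}(a,b)$. (These sets and weights were computed in item 3 for group $I$. If a site occurs more than once, keep its smallest weight.) Build their Voronoi diagram, and find a nearest site for every query point $q$ of $J$. Adding $\mathrm{dist}(b,e)$ gives a route to $(q,e)$, for each state $e$ in the layer of $q$.
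2. Process $J$ recursively. After this, its weights are known.
3. For every exit $a$ of $J$, give each site $p$ of $J$ the weight $w_a(p):=\min_e\big(w(p,e)+\mathrm{dist}(e,a)\big)$. Apply Lemma 7 to these sites and the sets of query points of the later groups. This gives a set $Y(J,a,J')$ for every later group $J'$.

Sites of infinite weight are ignored throughout.

Consider a valid route of minimum cost to $(q,e)$, with site $p$. If brute force does not handle it, then in some call it starts in a group $I$ and ends in a later group $J$. Let $a$ be the exit of $I$ that it uses, and let $b$ be the exit it uses in the group preceding $J$. Since the route has minimum cost, $p$ is nearest to $q$ among the sites of $I$ with weights $w_a$. Since the route is valid, the query points of the groups $I+1,\dots,J-2$ lie on one side of the line through $p$ and $q$. By Lemma 7, the set $Y(I,a,J)$ contains a site that is equally near to $q$. So item 1, for the exit $b$, finds a route of minimum cost.

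Within one call, the sets $Y(I,a,J)$ have total size $O(mK+s^2)=O(mK)$. Since $m>K$, the call takes $O(mK\log m)$ time outside its recursive calls, which is $O(K\log m)$ per layer. For $m\ge5$ we have $\log\lceil\sqrt m\rceil\le\frac34\log m$. The calls containing a fixed layer therefore charge it $O(K\log N)$ in total, and brute force adds $O(K^3)$ per layer. This proves Theorem 6. ∎

**Corollary 8.** *A shortest bitonic tour on any $n$ points in the plane with distinct $x$-coordinates can be computed in $O(n\log n)$ time.*

*Proof.* Let $\Pi_h$ be the length of the path $(p_1,\dots,p_h)$. Let $B_h$ be the minimum length of two $x$-monotone paths that share only their starting point $p_1$, cover $p_1,\dots,p_{h+1}$, and end in $p_h$ and $p_{h+1}$. Then $B_1=|p_1p_2|$ and
$$B_h=\Pi_h+\min_{g<h}\big(B_g-\Pi_{g+1}+|p_gp_{h+1}|\big).$$
A shortest bitonic tour has length $B_{n-1}+|p_{n-1}p_n|$. We evaluate the recurrence as a jump problem with one state per layer, zero costs, $S_h=\{p_h\}$ and $Q_h=\{p_{h+1}\}$. The weight of $p_h$ is the value computed for $B_h$, minus $\Pi_{h+1}$. Every finite computed value is the length of an actual pair of paths.

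Let $pq=p_gp_{h+1}$ be an edge of a shortest bitonic tour. The points $p_{g+1},\dots,p_h$ lie on one side of it. Otherwise, as in Lemma 4(iii), an edge $ab$ of the other path, with $x(a)<x(b)$, meets $pq$ without being collinear with it. Using $pb$ and $aq$ instead would then give a shorter bitonic tour. So the routes used by this tour are valid, and by induction along the tour their costs are computed exactly. ∎

## 4 The jump problem in higher dimensions

For $d\ge3$ there is no counterpart of Lemma 4(iii), and we use standard range searching instead.

**Theorem 9.** *For $d\ge3$, an instance of the jump problem with $N$ layers, each with at most $K$ sites and $K$ query points, can be solved in $O((NK)^{2-2/(\lfloor d/2\rfloor+2)+\varepsilon})$ expected time.*

*Proof.* Put $b:=\lfloor d/2\rfloor+1$ and $\tau:=2-2/(b+1)$. We split the layers into two halves and process the left half recursively. For each exit $a$ of the left half, we give its sites the weights $w_a$, find a nearest site for each query point of the right half, and add the distances from $a$. Then we process the right half recursively. This finds a cheapest route to every pair. Since $\tau>1$, it suffices to find nearest sites for $m$ query points among $m$ sites in $O(m^{\tau+\varepsilon})$ expected time.

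We have $w(p)+|pq|<r$ if and only if $w(p)<r$ and
$$\big(|p|^2-w(p)^2\big)-2\langle p,q\rangle+2r\,w(p)<r^2-|q|^2.$$
The second condition says that the point $(p,w(p),|p|^2-w(p)^2)\in\mathbb R^{d+2}$ lies in a half-space. For $m\le M\le m^b$, a set of $m$ points in $\mathbb R^{d+2}$ can be preprocessed in $O(M^{1+\varepsilon})$ time such that the points in a query half-space can be reported in $O((m/M^{1/b})\log m)$ time, plus the output size [1]. We take $M=m^\tau$, so that $m/M^{1/b}=m^{\tau-1}$. A balanced tree on the weights handles the first condition, at the cost of a logarithmic factor.

We build this structure for each set in a chain of random samples. The first set contains all sites, and each next set keeps every site of the previous one with probability $1/2$. For a query point we go through the chain backwards, starting with the empty sample and $r=\infty$. Given the minimum weighted distance $r$ in one sample, we report the sites of the next larger sample whose weighted distance is less than $r$. Their expected number is $O(1)$, and the chain has expected length $O(\log m)$. ∎

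## 5 Hardness in narrow four-dimensional cylinders

In this section we show that for $d\ge4$, choosing a single long edge is already as hard as Hopcroft's problem.

**Theorem 10.** *Suppose we are given $m$ points $(\alpha_j,\beta_j)$ and $m$ lines $y=\mu_ix+\nu_i$, specified by rationals whose numerators and denominators are at most $U$ in absolute value. With $O(m\log m)$ arithmetic operations we can construct $4m$ points in a 1-cylinder in $\mathbb R^4$, whose $x$-coordinates differ pairwise by more than 1, such that any optimal tour reveals in $O(m)$ time whether some given point lies on some given line. All coordinates are rationals with $O(\log(mU))$ bits.*

So for $d\ge4$ and any function $f$, an algorithm with running time $f(\delta)\,n^{4/3-\varepsilon}$ for sparse point sets would solve such instances of Hopcroft's problem in $O(m^{4/3-\varepsilon}+m\log m)$ time.

Define the *energy* of an edge as
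$$\mathcal E(uv):=\frac{|y(u)-y(v)|^2}{|x(u)-x(v)|}.$$
We construct a point set in which a bitonic tour of nearly minimum energy reveals an incidence. At the end we stretch the $x$-axis, which turns energy into length.

**Step 1: Preparing the instance.** Translate so that all $\alpha_j\ge0$, and sort the points by $\alpha_j$ and the lines by $\mu_i$. Add a point with index $m+1$ that lies to the right of all points, and below all points and lines. Add a line with index $m+1$ through this point, whose slope is positive and larger than all other slopes. The new point and line are incident to each other and to nothing else. Define
$$\Delta_{ij}:=\frac{(\mu_i\alpha_j+\nu_i-\beta_j)^2}{1+\alpha_j^2}.$$
Every non-zero $\Delta_{ij}$ is at least $5\sigma$, for some $\sigma=(mU)^{-O(1)}$.

Now replace $\mu_i$ by $\mu_i+i\xi$ and $\alpha_j$ by $\alpha_j+j\xi$, for a small enough $\xi=(mU)^{-O(1)}$. Then $\Delta_{ij}\le\sigma$ for the pairs that were incident, and $\Delta_{ij}\ge4\sigma$ for the others. Choose $B=(mU)^{O(1)}$ larger than $m$, $1/\sigma$, $1/\xi$ and the absolute values of all data. Consecutive values $\mu_i$, and consecutive values $\alpha_j$, then differ by at least $1/B$.

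We use four more parameters $\lambda$, $M$, $\eta$ and $\Lambda$. In the sequence $B,\ 1/\lambda,\ M,\ 1/\eta,\ \Lambda$, each number is a sufficiently high constant power of the previous one.

**Step 2: Giving weights to points.** Let $u_1,\dots,u_{m+1}$ be points with increasing $x$-coordinates. Let $f_1,\dots,f_{m+1}$ be numbers such that
$$f_i<f_{i-1}+\mathcal E(u_{i-1}u_i)\le f_j+\mathcal E(u_ju_i)\qquad\text{for all }j<i.\tag{2}$$
For $2\le i\le m$, put $\kappa_i:=f_{i-1}+\mathcal E(u_{i-1}u_i)-f_i>0$, and add a *twin*
$$u_i':=u_i+(\eta^2/\kappa_i,\ \eta,\ 0,\ 0).$$
Then $\mathcal E(u_iu_i')=\kappa_i$. In our application, the coordinates, the inverse gaps between the $u_i$, and the numbers $1/\kappa_i$ are all bounded by $M^{O(1)}$. So $u_i'$ directly follows $u_i$, and replacing $u_i$ by $u_i'$ in any other edge changes the energy of that edge by at most $\eta M^{O(1)}$.

A *cover* is a pair of $x$-monotone paths that share only their starting point $u_1$ and together visit all $2m$ points. One path ends in $u_{m+1}$. We call the end of the other path, which may be $u_1$, the *free end*.

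**Lemma 11.** *There is a number $C$ such that, for all $i\le m$, the minimum energy of a cover with free end $u_i$ is $C+f_i\pm\eta M^{O(1)}$. The same holds for the free end $u_i'$.*

*Proof.* List the points from left to right as $z_1,\dots,z_{2m}$. Let $H(z_r)$ be the minimum energy of a cover with free end $z_r$. If $r>1$, such a cover has an edge $z_lz_{r+1}$ with $l<r$. Replacing this edge by $z_rz_{r+1}$ gives a cover with free end $z_l$, and this operation can be reversed. Hence
$$H(z_r)=\min_{l<r}\big(H(z_l)+\mathcal E(z_lz_{r+1})\big)-\mathcal E(z_rz_{r+1}).$$
Put $C:=H(u_1)-f_1$. By induction and (2), and up to an additional error of $\eta M^{O(1)}$ per step,
$$H(u_i)=C+\min_{j<i}\big(f_j+\mathcal E(u_ju_i)\big)-\kappa_i=C+f_i$$
and
$$H(u_i')=C+\min_{j\le i}\big(f_j+\mathcal E(u_ju_{i+1})\big)-\mathcal E(u_iu_{i+1})=C+f_i.$$
There are fewer than $2m\le M$ steps, so the total error is $\eta M^{O(1)}$. ∎

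**Step 3: The construction.** As in Erickson's reductions [11], we linearize the squared incidence relation. The additional difficulty is that both sides must satisfy (2). We therefore place the points for the lines close to the $x$-axis, and those for the input points close to a distant circle.

For each line, define
$$u_i:=\Big(\mu_i,\ -\tfrac12\lambda^2\mu_i\nu_i,\ \tfrac14\lambda^2(\mu_i^2-\nu_i^2),\ \lambda\nu_i\Big),\qquad f_i:=-\mu_i+\tfrac12\lambda^2(\mu_i^2+\nu_i^2).$$
The sequence $f_i$ decreases by at least $1/(2B)$ in each step, while all energies $\mathcal E(u_ju_i)$ are at most $\lambda^2B^{O(1)}$. So (2) holds.

For each input point, define
$$\omega_j:=\frac{(2\alpha_j,\ 1-\alpha_j^2)}{1+\alpha_j^2},\qquad\zeta_j:=\frac{\beta_j}{1+\alpha_j^2},\qquad\theta_j:=\Big(\big(1-\lambda^2(\alpha_j\zeta_j+\tfrac12\zeta_j^2)\big)\,\omega_j,\ \lambda\zeta_j\Big)\in\mathbb R^3,$$
and
$$v_j:=(M-\alpha_j/M,\ M\theta_j),\qquad g_j:=-M|\theta_j|^2+\lambda^2\beta_j\zeta_j.$$
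The points $v_j$ run from right to left. For $j<i$ we have
$$\mathcal E(v_jv_i)=M^3\,\frac{|\theta_i-\theta_j|^2}{\alpha_i-\alpha_j}=M^3\left(\frac{4(\alpha_i-\alpha_j)}{(1+\alpha_i^2)(1+\alpha_j^2)}\pm\lambda^2B^{O(1)}\right).$$
The fraction in the parentheses is at least $B^{-O(1)}$, and it decreases by at least $B^{-O(1)}$ when $j$ increases. Since $|g_j|=O(M)$, the points $v_j$ and the numbers $g_j$ also satisfy (2). We add twins to both sequences, with the $x$-axis mirrored for the $v_j$. This gives $4m$ points.

Next we compute the energy of an edge between the two sides. Expanding in $1/M$ gives
$$\mathcal E(u_iv_j)=M|\theta_j|^2+\mu_i|\theta_j|^2-2\langle y(u_i),\theta_j\rangle\pm B^{O(1)}/M.$$
Since $\omega_j=(\omega_{j1},\omega_{j2})$ is a unit vector, $|\theta_j|^2=1-2\lambda^2\alpha_j\zeta_j\pm\lambda^4B^{O(1)}$. So, up to an error of $\lambda^4B^{O(1)}$, the sum $f_i+g_j+\mathcal E(u_iv_j)$ equals $\lambda^2$ times
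$$\frac{\mu_i^2+\nu_i^2}2+\mu_i\nu_i\,\omega_{j1}+\frac{\nu_i^2-\mu_i^2}2\,\omega_{j2}-2(\mu_i\alpha_j+\nu_i)\zeta_j+\beta_j\zeta_j.$$
The first three terms add up to $(\mu_i\alpha_j+\nu_i)^2/(1+\alpha_j^2)$. We conclude that
$$f_i+g_j+\mathcal E(u_iv_j)=\lambda^2\Delta_{ij}\pm\lambda^4B^{O(1)}.\tag{3}$$

A bitonic tour consists of a cover of each side and two edges joining them. Let the free ends have indices $i,j\le m$. Either the free ends are joined to each other, or each is joined to the point with index $m+1$ on the other side. By Lemma 11 and (3), the minimum energies in these two cases are
$$C'+\lambda^2(\Delta_{ij}+\Delta_{m+1,m+1})\qquad\text{and}\qquad C'+\lambda^2(\Delta_{i,m+1}+\Delta_{m+1,j}),$$
up to an error below $\lambda^2\sigma/4$. Here $C'$ does not depend on $i$ and $j$. In the first case, the sum in parentheses is at most $2\sigma$ if point $j$ lies on line $i$. In every other situation the sum is at least $4\sigma$. So if there is an incidence, then in any bitonic tour whose energy is within $\lambda^2\sigma$ of the minimum, the free ends identify one.

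**Step 4: From energy to length.** Multiply all $x$-coordinates by $\Lambda$, and divide all other coordinates by $4M$. The points now lie in a 1-cylinder, and their $x$-coordinates differ by more than 1. In terms of the old coordinates, an edge $uv$ has length
$$\Lambda\,|x(u)-x(v)|+\frac{\mathcal E(uv)}{32M^2\Lambda}\pm\frac{\eta^{-O(1)}}{\Lambda^3}.$$
The first terms have the same sum for all bitonic tours, and for any other tour this sum is larger by at least 2. The remaining terms contribute less than 1 in total. An optimal tour is therefore bitonic, and its energy is within $\eta^{-O(1)}/\Lambda^2<\lambda^2\sigma$ of the minimum. We read off the indices $i$ and $j$ of its free ends, and test whether the original point $j$ lies on the original line $i$. This proves Theorem 10. ∎

## 6 Concluding remarks

We showed that Euclidean TSP on sparse point sets in a strip can be solved in $2^{O(\sqrt\delta)}n+O(n\log n)$ time, which is optimal for every fixed $\delta$. In higher dimensions the problem is subquadratic in $n$, and from dimension four on it is at least as hard as Hopcroft's problem.

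The main remaining case is $d=3$, where our bound is $O(n^{4/3+\varepsilon})$ for fixed $\delta$. By the proof of Theorem 9, near-linear time would follow from a near-linear algorithm for batched, additively weighted nearest neighbors in $\mathbb R^3$. A near-linear algorithm for the related but unweighted Euclidean minimum spanning tree problem in $\mathbb R^3$ was recently announced [16]. We do not know whether it extends to additive weights. For $d\ge4$ there is also a gap between the exponent $4/3$ and the exponent in Theorem 1.

In the plane, our lower bound comes from sorting, and it is open whether $2^{O(\sqrt\delta)}n$ time suffices for presorted input. We have also left the dependence on $\delta$ in the first term as it was in [3], and we make no claim that it is optimal.
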